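\documentclass[centertags, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\mr}{{\mathbb R}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\num}{\operatorname{Num}}
\newcommand{\dom}{\operatorname{D}}

\begin{document}

\title[Non-round points of numerical ranges in $L^p$]{On non-round points of numerical ranges in $L^p$ and an application to contractive analytic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any densely defined, closed operator in $L^p$, $1\le p\le\infty$. We prove that the spectrum of $A$ contains every point at which the closed convex hull of the numerical range has infinite upper curvature. At a boundary point outside the spectrum, the upper curvature is at most $\Gamma_p$ times the norm of the resolvent. For $p\ne2$ the best constant $\Gamma_p$ is of exact order $|1/p-1/2|^{-2}$, although $\Gamma_2=1/4$. This carries theorems of H\"ubner and Hansmann from Hilbert space to the whole $L^p$ scale, with no condition on the domain.

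As an application, a semigroup on $L^p$ which is analytic and contractive on a sector, and whose generator is invertible, decays exponentially with prefactor one.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Does the shape of the numerical range still reveal points of the spectrum when there is no inner product?} We will answer this question for the Lebesgue spaces. For a linear operator $A$ in a complex Banach space $X$, the numerical range is
\[
\num(A)=\{\phi(Af): f\in\dom(A),\ \phi\in X^*,\ \|f\|=\|\phi\|=\phi(f)=1\}.
\]
This set can fail to be convex already in two-dimensional $\ell^p$; see \cite{MT} for a recent study of numerical ranges in $\ell^p$. We therefore work with its closed convex hull $\Omega(A)$, which is the set that governs the contractivity of $e^{zA}$. For bounded $A$ it is the algebraic numerical range \cite{BD}, and in a Hilbert space it is just the closure of $\num(A)$.

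For bounded Hilbert space operators, the subject begins with Donoghue \cite{Do} and Hildebrandt \cite{Hi}, who proved that corners of $\Omega(A)$ belong to the spectrum. H\"ubner \cite{Hu} obtained the same conclusion for points of infinite curvature, Salinas and Velasco \cite{SV} for points of unilateral infinite curvature, and Hansmann \cite{H2} for points of infinite upper curvature. Quantitative versions for matrices were studied in \cite{CSSZ}. Unbounded Hilbert space operators were treated by Hansmann in \cite{H1}. His main result \cite[Theorem 2]{H1} says that points of unilateral infinite curvature lie in the spectrum provided that $\dom(A)\subset\dom(A^*)$. He asked whether infinite upper curvature is enough and whether the domain condition is needed. In Banach spaces and Banach algebras, boundary points and corners were investigated in \cite{CS,Sch}, but we know of no version of H\"ubner's theorem in $L^p$ for $p\neq2$, even for bounded operators.

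We prove such a theorem for all $1\le p\le\infty$, for all densely defined closed operators and for the upper curvature. The case $p=2$, which covers Hansmann's two questions, is by far the easiest one, and our main concern is $p\ne2$. Two facts show that this case is not a perturbation of the Hilbert space theory. The best constant in the underlying curvature estimate blows up like $|p-2|^{-2}$ as $p\to2$. Moreover, the theorem is false for certain uniformly convex and uniformly smooth norms on $\mc^2$ that are arbitrarily close to the Euclidean norm.

Section 2 collects some facts about convex sets and numerical ranges. The results are stated in Section 3. We prove the curvature estimate in Section 4 and its sharpness in Section 5. The application to semigroups is given in Section 6.

\section{Preliminaries about support functions and numerical ranges}

Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line. In particular, they do not depend on $p$.

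Let $\Omega\subset\mc$ be closed and convex with an interior point, and let $\lambda\in\partial\Omega$. After a rigid motion, $\lambda=0$ and $\Omega\subset\{\Re z\le0\}$. If there are several supporting lines through $\lambda$, then $\lambda$ is a \emph{corner} and we put $\gamma_u(\lambda)=\infty$. Otherwise the boundary near $0$ consists of the points $-f(\xi)+i\xi$, where $f\ge0$ is convex and $f(\xi)=o(\xi)$, and the \emph{upper curvature} is
\[
\gamma_u(\lambda)=\limsup_{\xi\to0}f(\xi)/\xi^2 .
\]
This is the normalization of \cite{H1}: a circle of radius $r$ has curvature $1/(2r)$. Every point of unilateral infinite curvature in the sense of \cite{H1} satisfies $\gamma_u(\lambda)=\infty$.

The \emph{support function} of a non-empty set $\Omega\subset\mc$ is
$h_\Omega(\theta)=\sup_{z\in\Omega}\Re(e^{-i\theta}z)$.

\begin{lemma}\label{lem:curv}
With $\Omega$ and $\lambda=0$ positioned as above, let $d=\liminf_{\theta\to0}h_\Omega(\theta)/\theta^2$. Then $\gamma_u(0)=1/(4d)$, where $1/0=\infty$ and $1/\infty=0$.
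\end{lemma}
\begin{proof}
At a corner, $h_\Omega$ vanishes on a non-degenerate interval containing $0$, so $d=0$. Suppose that $0$ is not a corner. If $f(\xi)\le\gamma\xi^2$ near $0$, with $\gamma>0$, the boundary point with $\xi=\theta/(2\gamma)$ gives $h_\Omega(\theta)\ge(1+o(1))\theta^2/(4\gamma)$. Conversely, let $0<d'<d$, and let $e^{i\theta}$ be an outer normal at $-f(\xi)+i\xi$. Then $\theta\to0$ as $\xi\to0$, so for small $\xi$
\[
f(\xi)\cos\theta=\xi\sin\theta-h_\Omega(\theta)\le|\xi\theta|-d'\theta^2\le\xi^2/(4d').\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:touch}
Let $\Omega$ be compact and convex, let $\varphi$ be a real $C^2$ function and suppose that $h_\Omega-\varphi$ has a local maximum at $\theta_*$. Then
$\lambda=e^{i\theta_*}(h_\Omega(\theta_*)+i\varphi'(\theta_*))$
lies in $\partial\Omega$, we have $h_{\Omega-\lambda}(\theta_*)=0$, and
\[
h_{\Omega-\lambda}(\theta_*+\theta)\le\tfrac12\big(h_\Omega(\theta_*)+\varphi''(\theta_*)+o(1)\big)\theta^2\qquad(\theta\to0).
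\]
\end{lemma}
\begin{proof}
We may assume that $\varphi(\theta_*)=h_\Omega(\theta_*)$. Choose $\lambda\in\Omega$ with $\Re(e^{-i\theta_*}\lambda)=h_\Omega(\theta_*)$. Near $\theta_*$ we have $0\le h_{\Omega-\lambda}(\theta)\le\varphi(\theta)-\Re(e^{-i\theta}\lambda)$, with equality at $\theta_*$. So the derivative of the right-hand side vanishes at $\theta_*$, which identifies $\lambda$. The estimate follows from Taylor's formula.
\end{proof}

We will also use that for $0\le\theta\le\theta_1\le1$, $\theta_1\neq 0$, both coefficients in
\begin{equation}\label{eq:interp}
e^{-i\theta}=\frac{\sin(\theta_1-\theta)}{\sin\theta_1}+\frac{\sin\theta}{\sin\theta_1}\,e^{-i\theta_1}
\end{equation}
lie in $[0,1]$.

Now let $A$ be densely defined and closed in $X$, and write $h_A=h_{\Omega(A)}$. Applying a norming functional of $f$, we see that
\begin{equation}\label{eq:diss}
\|f-te^{-i\theta}Af\|\ge(1-t\,h_A(\theta))\|f\|\qquad(t>0,\ f\in\dom(A)).
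\end{equation}
If $h_A(0)\le0$, then in the same way $\|(z-A)f\|\ge\Re z\,\|f\|$. If also $0\notin\sigma(A)$, it follows by connectedness that the open right half-plane lies in the resolvent set. For bounded $A$ we have Lumer's formula (see \cite[\S\S2, 9]{BD})
\begin{equation}\label{eq:lumer}
h_A(\theta)=\lim_{t\downarrow0}t^{-1}\big(\|1+te^{-i\theta}A\|-1\big).
\end{equation}

If $X=L^p(\mu)$ with $1<p<\infty$, we put $j(z)=|z|^{p-2}\bar z$, $j(0)=0$. The only norming functional of a unit vector $f$ is $j(f)$, so
\[
\num(A)=\{q(f):f\in\dom(A),\ \|f\|=1\},\qquad q(f):=\int Af\cdot j(f)\,d\mu .
\]
The following inequalities are well known; for the first one see \cite{LP}.

\begin{lemma}\label{lem:j}
Let $z,z'\in\mc$, $z\ne z'$.
\begin{enumerate}
\item[(i)] If $1<p<\infty$, then $|\arg((z-z')(j(z)-j(z')))|\le\omega_p:=\arcsin|1-2/p|$.
\item[(ii)] If $1<p\le2$, then $|j(z)-j(z')|\le C|z-z'|(|z|+|z'|)^{p-2}$.
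\end{enumerate}
\end{lemma}
\begin{proof}
With $v=z-z'$ and $y=z'+tv\ne0$ we have
\[
v\,\tfrac{d}{dt}j(y)=|y|^{p-2}\big(\tfrac p2|v|^2+(\tfrac p2-1)v^2\bar y/y\big).
\]
This number lies in the sector in (i), and we integrate over $t\in[0,1]$. Part (ii) is obvious if $|v|\ge(|z|+|z'|)/4$. Otherwise $|y|\ge(|z|+|z'|)/4$ for all $t\in[0,1]$, and we integrate again.
\end{proof}

\section{Main results}

Let $X=L^p(\mu)$, where $1\le p\le\infty$ and $\mu$ is any measure ($\sigma$-finite if $p=1$). In the case $p=\infty$ we allow, more generally, $X=C_0(Z)$ with $Z$ a locally compact Hausdorff space; by Gelfand's theorem this includes $L^\infty(\mu)$. Let $A$ be a densely defined, closed operator in $X$. Whenever we speak of curvature, we assume that $\Omega(A)$ has an interior point.

\begin{thm}\label{thm:main}
Let $1\le p\le\infty$. Then every $\lambda\in\partial\Omega(A)$ with $\gamma_u(\lambda)=\infty$ belongs to $\sigma(A)$.
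\end{thm}

For $p=2$ this is \cite[Theorem 2]{H1} without the hypothesis $\dom(A)\subset\dom(A^*)$ and with upper instead of unilateral curvature. Theorem \ref{thm:main} is a consequence of a quantitative result. Let $\Gamma_p\in[0,\infty]$ be the smallest constant such that
\[
\gamma_u(\lambda)\le\Gamma_p\,\|(A-\lambda)^{-1}\|\qquad(\lambda\in\partial\Omega(A)\setminus\sigma(A))
\]
for all $X$ and $A$ as above.

\begin{thm}\label{thm:const}
We have $\Gamma_2=1/4$, and
\[
c\,\Big|\frac1p-\frac12\Big|^{-2}\le\Gamma_p\le C\,\Big|\frac1p-\frac12\Big|^{-2}\qquad(1\le p\le\infty,\ p\ne2).
\]
The lower bounds hold already for spaces of dimension at most three.
\end{thm}

The upper bounds come from the next estimate, which is proved in Section 4.

\begin{prop}\label{prop:main}
There are $\theta_p\in(0,1]$ and $M_p\ge1$, with $M_2=1$ and $M_p\le C|1/p-1/2|^{-2}$ for $p\ne2$, such that the following holds. If $0\in\Omega(A)\setminus\sigma(A)$ and $h_A(0)=0$, then
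\[
\theta^2\le M_p(1+4|\theta|)\,\|A^{-1}\|\,h_A(\theta)\qquad(|\theta|\le\theta_p).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} and of the upper bounds in Theorem \ref{thm:const}]
Let $\lambda\in\partial\Omega(A)\setminus\sigma(A)$ and let $e^{i\theta_0}$ be an outer normal at $\lambda$. Proposition \ref{prop:main} applies to $e^{-i\theta_0}(A-\lambda)$, and Lemma \ref{lem:curv} gives $\gamma_u(\lambda)\le\frac14M_p\|(A-\lambda)^{-1}\|<\infty$.
\end{proof}

One might hope to replace $L^p$ by any uniformly convex and uniformly smooth space. This is impossible, even for corners.

\begin{ex}
Let $m(t)=\chi(t)|t|\Re t$, where $\chi\in C_c^\infty(\mc)$ is real and equal to $1$ near $0$. On $\mc^2$ put
\[
\|(a,b)\|^2=|a|^2+|b|^2+\kappa|a|^2m(b/a),
\]
the last term being $0$ for $a=0$. This term is $2$-homogeneous and has a Lipschitz gradient. So for small $\kappa>0$ we obtain a norm, as close to the Euclidean one as we like, whose square is strongly convex and has a Lipschitz gradient.

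The operator $A(a,b)=(b,-a-b)$ is invertible. The vector $f=(1,t)$ contributes to $\num(A)$ the point $\lambda(t)=\partial_z\log\|f+zAf\|^2|_{z=0}$, where $\partial$ denotes the Wirtinger derivative. A computation gives
\[
\|f\|^2\lambda(t)=t-\bar t-|t|^2+\kappa r(t),\qquad r(t)=t\,m(t)-(1+t+t^2)\,\partial m(t).
\]
Since $\Re\partial m\ge|t|/2$ near $0$, we have $\Re r\le-|t|/2+C|t|^2$ and $|r|\le C|t|$ on $\mc$. Hence $\Re\lambda(t)\le-\frac\kappa6|\Im\lambda(t)|$ if $\kappa$ is small. The remaining vector $(0,1)$ contributes $-1$. Thus $\lambda(0)=0$ is a corner of $\Omega(A)$, but $0\notin\sigma(A)$.
\end{ex}

\begin{question}
Is Theorem \ref{thm:main} true in the Schatten classes? Our proof uses the lattice structure of $L^p$ in an essential way.
\end{question}

\section{Proof of Proposition \ref{prop:main}}

For $1<p<\infty$ the main step is a local estimate for bounded operators. What matters is that its constant does not depend on $\|A\|$.

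\begin{prop}\label{prop:bdd}
Let $1<p<\infty$ and $\delta>0$. Let $A$ be bounded and invertible on $L^p(\mu)$, with $h_A(0)=0$ and $h_A(\theta)\le\delta\theta^2$ for all $\theta$ near $0$. Then $1\le M_p\,\delta\,\|A^{-1}\|$, where $M_2=1$ and $M_p=C|1/p-1/2|^{-2}\geq 1$ for $p\ne2$.
\end{prop}

Before proving this, we explain how to pass to unbounded operators. The cases $p=1,\infty$ need a different argument and are treated at the end of the section.

\begin{proof}[Proof of Proposition \ref{prop:main} for $1<p<\infty$]
Put $\theta_p=\min(1,\pi/2-\omega_p)$. For $t>0$ the Yosida approximation $A_t=A(1-tA)^{-1}$ is bounded and has the inverse $A^{-1}-t$. Write $h_t=h_{A_t}$. As $A_ty\to Ay$ for $y\in\dom(A)$, we have $\liminf_{t\downarrow0}h_t\ge h_A\ge0$. If $f=y-tAy$, then $\|y\|\le\|f\|$ and
\[
\int A_tf\cdot j(f)\,d\mu=q(y)-\frac1t\int(y-f)(j(y)-j(f))\,d\mu .
\]
So Lemma \ref{lem:j}(i) shows that $h_t\le h_A$ on $[-\theta_p,\theta_p]$.

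Passing to the operator $f\mapsto\overline{A\bar f}$ if necessary, it suffices to treat an angle $\theta_1\in(0,\theta_p]$. Suppose that $h_A(\theta_1)<\delta\theta_1^2$. Choose $\kappa\in(0,\delta\theta_1]$ such that $\varphi(\theta)=\delta\theta^2-\kappa\theta$ agrees with $h_A$ at $\theta_1$. Then $h_t-\varphi\le0$ at $0$ and at $\theta_1$. Since $\varphi(\kappa/(2\delta))<0$, for small $t$ the function $h_t-\varphi$ has a positive maximum over $[0,\theta_1]$, attained at an interior point $\theta_*$. By \eqref{eq:interp},
\[
-\delta\theta_1^2\le\varphi(\theta_*)\le h_t(\theta_*)\le\delta\theta_1^2,
\]
and $|\varphi'(\theta_*)|\le2\delta\theta_1$. Lemma \ref{lem:touch} provides $\lambda$ with $|\lambda|\le3\delta\theta_1$ such that $B=e^{-i\theta_*}(A_t-\lambda)$ satisfies $h_B(0)=0$ and $h_B(\theta)\le\delta(1+\theta_1^2)\theta^2$ near $0$. If $B$ is invertible, Proposition \ref{prop:bdd} gives
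\[
\|A_t^{-1}\|^{-1}\le\|B^{-1}\|^{-1}+|\lambda|\le M_p\delta(1+4\theta_1).
\]
If it is not, then even $\|A_t^{-1}\|^{-1}\le|\lambda|$. Now let $t\downarrow0$ and then $\delta\downarrow h_A(\theta_1)/\theta_1^2$.
\end{proof}

We turn to Proposition \ref{prop:bdd} and start with two reductions. By \eqref{eq:lumer}, $A$ and its Banach space adjoint have the same support function, so we may assume that $p\le2$.

Next, choose unit vectors $x_n$ with $\Re q(x_n)\to0$. A limit point $iy$ of $q(x_n)$ satisfies $y\sin\theta\le\delta\theta^2$ near $\theta=0$, so $q(x_n)\to0$. An ultrapower of $L^p(\mu)$ is isometric to an $L^p$-space \cite[Theorem 3.3]{He}. Passing to the ultrapower of $A$ along a free ultrafilter changes neither $\|A^{-1}\|$ nor, by \eqref{eq:lumer}, the function $h_A$. The class of $(x_n)$ is normed by the class of $(j(x_n))$. Hence we may assume that there is a unit vector $x$ with
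\begin{equation}\label{eq:setting}
q(x)=0,\qquad \Re(e^{-i\theta}q(f))\le\delta\theta^2\|f\|^p\quad(f\in L^p,\ \theta\text{ near }0).
\end{equation}
In particular $\Re q\le0$. This reduction is the $L^p$ version of the use of Berberian's construction in \cite{H2}.

\begin{proof}[Proof of Proposition \ref{prop:bdd} for $p=2$]
Let $g=A^{-1}x$. Then
$q(x+sg)=s+\kappa\bar s+|s|^2\int x\bar g\,d\mu$ for $s\in\mc$, with a constant $\kappa$, and $\Re q\le0$ forces $\kappa=-1$. Take $s=ir\theta$ in \eqref{eq:setting}, divide by $\theta^2$ and let $\theta\to0$. This gives $2r-r^2\|A^{-1}\|\le\delta$, and we choose $r=1/\|A^{-1}\|$.
\end{proof}

From now on let $1<p<2$ and $\eps=1-p/2\in(0,1/2)$. We will show that $\int|Ay||y|^{p-1}d\mu$ is never much smaller than $\eps^2\|y\|^p/\|A^{-1}\|$, and then construct a vector for which it is at most $C\delta\|y\|^p$.

\begin{lemma}\label{lem:lower}
For all $y\in L^p$ we have $\displaystyle\|A^{-1}\|\int|Ay||y|^{p-1}d\mu\ge c\,\eps^2\|y\|^p$.
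\end{lemma}
\begin{proof}
Only $\Re q\le0$ will be used, so we may assume that $\|A^{-1}\|=\|y\|=1$. Denote the integral by $I$ and put $g=A^{-1}y$. By Lemma \ref{lem:j}(ii),
\[
|j(y+sg)-j(sg)|\le C|y|^{p-1},\qquad |y|\,|j(y+sg)-j(y)|\le C|sg||y|^{p-1}.
\]
Since $A(y+sg)=Ay+sy$, it follows that
\[
\Big|q(y+sg)-s-j(s)\int Ay\cdot j(g)\,d\mu\Big|\le C(I+|s|^2).
\]
Let $\kappa$ be the real part of the last integral. From $\Re q(y\pm sg)\le0$ we get $|s+\kappa s^{p-1}|\le C(I+s^2)$ for all $s>0$. Using this at $s$ and $2s$ we eliminate $\kappa$:
\[
2\eps s\le(2-2^{p-1})s\le C(I+s^2).
\]
The choice $s=\eps/C$ finishes the proof.
\end{proof}

For bounded measurable functions $\alpha,\beta$ we define the bilinear form
\[
a(\alpha,\beta)=\int A(\alpha x)\,\beta\,j(x)\,d\mu
\]
and the quantities
\begin{gather*}
w(\beta)=a(1,\beta),\qquad V(\alpha)=\int|A(\alpha x)||x|^{p-1}d\mu,\\
Q(\beta)=-\Re a(\beta,\bar\beta)+\eps\Re w(|\beta|^2).
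\end{gather*}
Then $q(\alpha x)=a(\alpha,j(\alpha))$, $w(1)=0$ and $|a(\alpha,\beta)|\le V(\alpha)\|\beta\|_\infty$. The next lemma records what the first two variations of $q$ at $x$ tell us.

\begin{lemma}\label{lem:var}
For every bounded $\beta$ we have $Q(\beta)\ge0$ and
\begin{gather}
a(\beta,1)=\eps w(\beta)-(1-\eps)\overline{w(\bar\beta)},\label{eq:first}\\
|w(\bar\beta)|\le2\sqrt{\delta Q(\beta)},\qquad \eps|w(\beta)|\le4\sqrt{\delta Q(\beta)}.\label{eq:second}
\end{gather}
\end{lemma}
\begin{proof}
Expanding $j(1+z)=(1+z)^{-\eps}(1+\bar z)^{1-\eps}$, we find for real $t\to0$ that $q((1+t\beta)x)=tq_1(\beta)+t^2q_2(\beta)+O(t^3)$, where
\begin{align*}
q_1(\beta)&=a(\beta,1)-\eps w(\beta)+(1-\eps)w(\bar\beta),\\
-\Re q_2(\beta)&=(1-\eps)Q(\beta)+\eps\Re b(\beta,\beta),
\end{align*}
and $b$ is the symmetric complex bilinear form given by
\[
2b(\alpha,\beta)=a(\alpha,\beta)+a(\beta,\alpha)-(1+\eps)w(\alpha\beta)+(1-\eps)\overline{w(\bar\alpha\bar\beta)}.
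\]
As $\Re q\le0$, we have $\Re q_1=0$ and $\Re q_2\le0$. Applied to all unimodular multiples of $\beta$, this yields \eqref{eq:first} and
\begin{equation}\label{eq:b}
\eps|b(\beta,\beta)|\le(1-\eps)Q(\beta).
\end{equation}
In particular $Q\ge0$, $q_1(\beta)=ip\Im w(\bar\beta)$ and $-\Re q_2\le pQ$.

Now take $f=(1+\theta\beta)x$ in \eqref{eq:setting}, divide by $\theta^2$ and let $\theta\to0$. We obtain $p\Im w(\bar\beta)\le\delta+pQ(\beta)$. Optimizing over the complex multiples of $\beta$ gives the first inequality in \eqref{eq:second}.

Since $Q$ is a non-negative quadratic form, polarization of \eqref{eq:b} gives $\eps|b(\beta,\bar\beta)|\le(Q(\beta)Q(\bar\beta))^{1/2}$. On the other hand, $-2\Re b(\beta,\bar\beta)=Q(\beta)+Q(\bar\beta)$. Hence $\eps^2Q(\bar\beta)\le4Q(\beta)$, and the second inequality in \eqref{eq:second} follows from the first one, applied to $\bar\beta$.
\end{proof}

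The difficulty lies in the term $\eps\Re w(|\beta|^2)$ in $Q$, which is absent for $p=2$ and has to be estimated without using $\|Ax\|$. To do so we average $q$ over complex lines, in the manner of Marcinkiewicz and Zygmund. Let
\[
m(\xi)=\frac{p+2}{2\pi}(1+|\xi|^2)^{-2-p/2},
\]
a probability density with respect to area measure $d\xi$ on $\mc$. Then
\[
\int|z-\xi v|^pm(\xi)\,d\xi=(|z|^2+|v|^2)^{p/2}\qquad(z,v\in\mc).
\]
Indeed, if $(\omega_1,\omega_2)$ is uniformly distributed on the unit sphere of $\mc^2$, then $\omega_2/\omega_1$ has density $\pi^{-1}(1+|\xi|^2)^{-2}$. So the integral is a fixed multiple of the mean of $|z\omega_1-v\omega_2|^p$, and is therefore unitarily invariant. We differentiate in $z$ and in $v$, using $\partial|z|^p=\frac p2j(z)$, and obtain for bounded $\alpha,\zeta$ with $\alpha\ge1/2$
\begin{equation}\label{eq:MZ}
\int q((\zeta-\xi\alpha)x)\,m(\xi)\,d\xi=a(\alpha,\alpha R)+a(\zeta,\bar\zeta R),\qquad R=(\alpha^2+|\zeta|^2)^{-\eps}.
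\end{equation}

We also need signed averages. They are obtained by inverting convolution with $|z|^p$, an idea familiar from the equimeasurability theorem of Plotkin and Rudin, see \cite{Ru}. We write $\|\chi\|_{C^4}$ for the norm of $C^4[0,1]$.

\begin{lemma}\label{lem:rep}
Let $\chi\in C^4[0,1]$ be real with $\chi(0)=\chi'(0)=0$. Then there is a real function $\rho$ on $\mc$ with $|\rho|\le C\eps^{-1}\|\chi\|_{C^4}\,m$ and
\[
-\int\xi\,j(z-\xi)\rho(\xi)\,d\xi=\chi(|z|^2)+\mathrm{const}\qquad(|z|\le1).
\]
\end{lemma}
\begin{proof}
Let $\|\chi\|_{C^4}=1$. The function $g(t)=-\int_0^1\chi(st)s^{-1-p/2}ds$ solves $\frac p2g-tg'=\chi$. Since $|\partial_t^k\chi(st)|\le s^2$ for $0\le k\le4$, we have $\|g\|_{C^4}\le C$. Extend $g(|z|^2)$ to a real, radial function $G$ supported in $|z|\le2$, with $C^4$ norm at most $C$, and put
\[
\rho_0=-(2\pi p)^{-2}\,|\cdot|^{-p}*\Delta^2G .
\]
For $|\xi|\le4$ we have $|\rho_0(\xi)|\le C\int_{|z|\le6}|z|^{-p}dz\le C/\eps$. For $|\xi|\ge4$ we move $\Delta^2$ onto the kernel and get $|\rho_0(\xi)|\le C|\xi|^{-4-p}$. Thus $|\rho_0|\le Cm/\eps$.

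Let $H=|\cdot|^p*\rho_0$, so that $\Delta H=p^2|\cdot|^{p-2}*\rho_0$. For $0<s<2$ the Fourier transform of $|z|^{-s}$ in the plane is $\kappa_s|k|^{s-2}$, with $\kappa_s=2^{2-s}\pi\,\Gamma(1-s/2)/\Gamma(s/2)$. Note that $\kappa_p\kappa_{2-p}=4\pi^2$. As $\Delta^2G$ and $\rho_0$ are integrable, the Fourier transform of $\Delta H$ is therefore $-|k|^2\widehat G$. So $H-G$ is harmonic and radial, hence constant. Finally, for $|z|\le1$,
\[
\chi(|z|^2)+\mathrm{const}=\frac p2H(z)-z\,\partial H(z)=-\frac p2\int\xi\,j(z-\xi)\rho_0(\xi)\,d\xi ,
\]
and we take $\rho=\frac p2\rho_0$.
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
For every $\eta>0$ there is a constant $C_\eta$, depending on $\eta$ only, such that
\[
\eps\,|\Re w(|\zeta|^2)|\le\eta V(\zeta)+C_\eta\delta\qquad\text{whenever }|\zeta|\le1 .
\]
\end{lemma}
\begin{proof}
Write $V=V(\zeta)$. For real $\chi\in C^4[0,1]$ put $L(\chi)=\eps\Re w(\chi(|\zeta|^2))$. This linear functional vanishes on constants, and we have to estimate its value at the function $\mathrm{id}(t)=t$. Let
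\[
\ell(t)=\int_0^t(1+r)^{-1-\eps}dr=\frac{1-(1+t)^{-\eps}}{\eps},\qquad N=V+|L(\ell)| .
\]

\emph{Step 1: $N$ controls $L$.} We claim that
\begin{equation}\label{eq:L}
|L(\chi)|\le CN\|\chi\|_{C^4}.
\end{equation}
Subtracting $\chi(0)+\chi'(0)\ell$, we may assume that $\chi(0)=\chi'(0)=0$. The function $E(\xi)=-\Re q((\zeta-\xi)x)$ is non-negative, and \eqref{eq:MZ} with $\alpha=1$ gives $\int Em\,d\xi\le L(\ell)+V\le N$. With $\rho$ from Lemma \ref{lem:rep},
\[
-\int E\rho\,d\xi=\Re w(\chi(|\zeta|^2))+\Re a\Big(\zeta,\int j(\zeta-\xi)\rho(\xi)\,d\xi\Big).
\]
The left-hand side and the last term have modulus at most $C\eps^{-1}N\|\chi\|_{C^4}$. This proves \eqref{eq:L}.

\emph{Step 2: a test function with controlled $Q$.} Consider the equation
\[
k=\ell(\alpha^2-1+t)-\tau k(\alpha^2+t)^{-\eps},\qquad\text{where }\alpha=1+\tau\eps k,
\]
for a real unknown $k$. For $\tau=0$ it reads $k=\ell(t)$. Near these solutions it is smooth in $(k,t,\eps,\tau)$, also at $\eps=0$. By the implicit function theorem and the compactness of the parameter set $(t,\eps)\in[0,1]\times[0,1/2]$, there is an absolute constant $\tau_0\in(0,1]$ such that for $0<\tau\le\tau_0$ we have a solution $k=k(t)$ with
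\begin{equation}\label{eq:k}
\|k-\ell\|_{C^4}\le C\tau
\end{equation}
and $\alpha\ge1/2$. Multiplied by $\eps$, the equation says that $\alpha(\alpha^2+t)^{-\eps}=1-\eps k$.

For $0<s\le1$ write $\chi_s(t)=\chi(st)$, and let $\beta=\eps k_s(|\zeta|^2)$. This function is real and $\Re w(\beta)=L(k_s)$. We apply \eqref{eq:MZ} to $1+\tau\beta$ and $\sqrt s\,\zeta$. Then $\alpha R=1-\beta$ and $R\le2$, so $\Re q\le0$ implies
\[
\Re a(1+\tau\beta,1-\beta)\le2V .
\]
By \eqref{eq:first}, $|\Re a(\beta,1)|\le|\Re w(\beta)|$. Hence $-\tau\Re a(\beta,\beta)\le2V+2|L(k_s)|$, and \eqref{eq:L} gives
\[
Q(\beta)=-\Re a(\beta,\beta)+\eps^2L(k_s^2)\le CN/\tau .
\]
Now \eqref{eq:second} shows that $|L(k_s)|\le C\sqrt{\delta N/\tau}$. Together with \eqref{eq:L} and \eqref{eq:k} this yields
\begin{equation}\label{eq:gain}
|L(\ell_s)|\le C(\tau N+\tau^{-2}\delta)\qquad(0<s\le1,\ 0<\tau\le\tau_0).
\end{equation}

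\emph{Step 3: absorption.} Taking $s=1$ and a small absolute $\tau$ in \eqref{eq:gain}, we get $N\le C(V+\delta)$. Moreover $\|\mathrm{id}-\ell_s/s\|_{C^4}\le Cs$. So \eqref{eq:L} and \eqref{eq:gain} with $\tau=s^2\le\tau_0$ give
\[
|L(\mathrm{id})|\le C(sN+s^{-5}\delta)\le C(sV+s^{-5}\delta).
\]
It remains to choose $s$ small in terms of $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bdd} for $1<p<2$]
We correct $x$ by solving an obstacle problem. Let $\Pi$ be the pointwise nearest point projection of $L^p$ onto $\{g:|g|\le|x|/2\}$. It is $1$-Lipschitz. By \eqref{eq:lumer} there is $t>0$ with $\|1+t(A-\delta)\|<1$. So Banach's fixed point theorem provides a solution of
\[
g=\Pi\big(g+t(A(x+g)-\delta g)\big).
\]
Write $g=\beta x$ with $|\beta|\le1/2$, and put $\zeta=1+\beta$. On the set $\{x\ne0\}$ the fixed point equation means that
\[
A(\zeta x)=(\delta+\kappa)\beta x,
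\]
where $\kappa\ge0$ is a measurable function that vanishes wherever $|\beta|<1/2$. Consequently
\[
V(\zeta)=\int(\delta+\kappa)|\beta||x|^pd\mu\le\frac\delta2+2\int\kappa|\beta|^2|x|^pd\mu\le\frac\delta2+2\Re a(\zeta,\bar\beta).
\]
Since $|\beta|^2=|\zeta|^2-1-\beta-\bar\beta$, we have
\[
\Re a(\zeta,\bar\beta)=-Q(\beta)+(1-\eps)\Re w(\bar\beta)-\eps\Re w(\beta)+\eps\Re w(|\zeta|^2).
\]
By \eqref{eq:second}, the first three terms add up to at most $-Q(\beta)+6\sqrt{\delta Q(\beta)}\le9\delta$. By Lemma \ref{lem:key}, applied to $\zeta/2$ with $\eta=1/8$, the last term is at most $V(\zeta)/4+C\delta$. As $V(\zeta)$ is finite, we conclude that $V(\zeta)\le C\delta$.

Since $1/2\le|\zeta|\le3/2$, the non-zero vector $y=\zeta x$ satisfies $\int|Ay||y|^{p-1}d\mu\le C\delta\|y\|^p$. Lemma \ref{lem:lower} now gives $\eps^2\le C\delta\|A^{-1}\|$, and $\eps\ge1/p-1/2$.
\end{proof}

At the endpoints, the sector of Lemma \ref{lem:j}(i) opens up to a half-plane and the comparison of $h_t$ with $h_A$ is lost. We use the analyticity of the resolvent instead.

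\begin{proof}[Proof of Proposition \ref{prop:main} for $X=L^1(\mu)$ and $X=C_0(Z)$]
We take $\theta_p=1$. Let $0<\theta_1\le1$ and $h_A(\theta_1)<\eta:=\delta\theta_1^2$. As before, it suffices to show that $1\le C\delta\|A^{-1}\|$.

Since $0\in\Omega(A)$, there is a point $\lambda_0=\phi(Ax)\in\num(A)$, with $\|x\|=\|\phi\|=\phi(x)=1$, such that $\Re((1+e^{-i\theta_1})\lambda_0)>-\eta$. If $X=C_0(Z)$, then $\phi$ is an average of the functionals $f\mapsto\overline{x(\omega)}f(\omega)$ with $|x(\omega)|=1$, so we may assume that it is one of them. We have $\Re\lambda_0>-2\eta$ and $\Re(e^{-i\theta_1}\lambda_0)>-\eta$.

On $\Sigma=\{te^{-i\theta}:0<t<t_0,\ 0\le\theta\le\theta_1\}$ consider $T(z)=(1-zA)^{-1}$. By \eqref{eq:interp} and \eqref{eq:diss}, $\|T(z)\|\le(1-\eta|z|)^{-1}$ for small $t_0$, and so $T(z)\to1$ strongly as $z\to0$. Also $\phi(T(z)x)=1+z\phi(T(z)Ax)$ and $\Re(z\lambda_0)\ge-3\eta|z|$. Hence, if $t_0$ is small enough,
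\begin{equation}\label{eq:T}
\|T(z)\|\le1+2\eta|z|,\qquad\Re\phi(T(z)x)\ge1-4\eta|z|\qquad(z\in\Sigma).
\end{equation}
If $X=L^1$, put $(u,v,S)=(x,\phi,T)$ and call every $\psi\in L^\infty$ a multiplier. If $X=C_0(Z)$, put $(u,v,S)=(\phi,x,T^*)$ and call every bounded continuous function a multiplier. In both cases $S(z)$ acts on a space of measures with the total variation norm, $|v|\le1$ and $vu=|u|$. We write $\langle\cdot,\cdot\rangle$ for the bilinear pairing of measures and functions.

Let $\psi_1,\psi_2\ge0$ be multipliers with $\psi_1+\psi_2=1$ and $\psi_1\psi_2u=0$. Put
\[
F_{kl}(z)=\langle S(z)(\psi_ku),\psi_lv\rangle,\qquad G=F_{11}+F_{12}-\|\psi_1u\| .
\]
By \eqref{eq:T}, $\sum_l|F_{kl}|\le(1+2\eta|z|)\|\psi_ku\|$ and $\Re\sum_{k,l}F_{kl}\ge1-4\eta|z|$. So for $F=F_{12}$ and $F=F_{21}$ we have
\[
|F|-\Re F\le6\eta|z|,\qquad|\Re G|\le6\eta|z|,
\]
and $F$ and $G$ tend to $0$ as $z\to0$.

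Let $z=te^{-i\theta_1/2}$ with $t<t_0/2$. The disk of radius $r=t\sin(\theta_1/2)$ about $z$ lies in $\Sigma$. A holomorphic function $P$ with $\Re P\ge0$ on this disk satisfies Carath\'eodory's inequality $r|P'(z)|\le2\Re P(z)$. Taking $P=12\eta t-G$, we get $|G'(z)|\le C\delta$, and hence $|G(z)|\le C\delta t$. Taking $P=12\eta t+(1-e^{\pm i\alpha})F$ and averaging over the two signs, we get
\[
r|F'(z)|\le12\eta t/s+2s|F(z)|,\qquad s=\sin(\alpha/2)\in(0,1].
\]
Let $U(t)=|F(te^{-i\theta_1/2})|+\eta t$. The choice $s^2=\eta t/U(t)$ shows that $U'\le C\sqrt{\delta U/t}$ almost everywhere. Since $U(0+)=0$, it follows that $U(t)\le C\delta t$. Thus $\nu=S(z)u-u$ satisfies
\begin{equation}\label{eq:nu}
|\langle\nu,\psi_1v\rangle|=|G(z)-F_{12}(z)+F_{21}(z)|\le C\delta t .
\end{equation}

Every multiplier $\psi$ with $0\le\psi\le1$ lies in the closed convex hull of the admissible functions $\psi_1$. In $L^1$ this holds because all indicator functions are admissible. In $C_0(Z)$, $\psi$ is itself admissible if $b:=\psi(\omega)\in\{0,1\}$, and otherwise it is a convex combination of $\min(\psi/b,1)$ and $(\psi-b)_+/(1-b)$. So \eqref{eq:nu} implies $\|v\nu\|\le C\delta t$. In addition,
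\[
\|(1-|v|)\nu\|=\|S(z)u\|-\|vS(z)u\|\le6\eta t
\]
by \eqref{eq:T}, and therefore $\|\nu\|\le C\delta t$. Finally, $zT(z)=A^{-1}(T(z)-1)=(T(z)-1)A^{-1}$, so
\[
t(1-4\eta t)\le t\|S(z)u\|\le\|A^{-1}\|\|\nu\|\le C\delta t\|A^{-1}\|.
\]
We divide by $t$ and let $t\downarrow0$.
\end{proof}

\section{Proof of the lower bounds in Theorem \ref{thm:const}}

For $p=2$ let $A(a,b)=(nb,-na-n^2b)$ on $\mc^2$. Then $q(a,b)=2in\Im(b\bar a)-n^2|b|^2$, so $0\in\Omega(A)\subset\{\Re z\le-(\Im z)^2/4\}$ and $\gamma_u(0)\ge1/4$. Since $\|A^{-1}\|\to1$ as $n\to\infty$, we get $\Gamma_2\ge1/4$.

For any $p$, let $A(a,b)=(b,0)$ on two-dimensional $\ell^p$. Then $\Omega(A)$ is a disk about $0$ of some radius $r\in[1/2,1]$, and $\|(A-r)^{-1}\|\le r^{-1}+r^{-2}\le3/r$. Hence $\Gamma_p\ge1/6$. By duality, it only remains to show that $\Gamma_p\ge c\nu^{-2}$ when $\nu=2-p>0$ is small. We may assume that $\omega_p\le\pi/6$.

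We will start from a $2\times2$ matrix with inverse of moderate norm, whose numerical range passes $0$ by at most $2\nu^2$. A third coordinate then adds a small protrusion of size $\nu^2$ to the numerical range, without affecting the size of the inverse.

\emph{The $2\times2$ block.} Let $\alpha=\nu^{-\nu}\in[1,2)$, $\delta=8\nu^2$, and $B(v,s)=(\alpha s,-v-s)$ on two-dimensional $\ell^p$. The points of $\num(B)$ are $\alpha sj(v)-vj(s)-|s|^p$ with $|v|^p+|s|^p=1$. For $v=0$ this is $-1$. If $|s|=\nu r|v|$, the real part is at most
\[
\alpha\nu|v|^p\big(|r-r^{1-\nu}|-\nu r^{2-\nu}\big).
\]
By concavity, $r^{1-\nu}-r\le\nu$ for $r\le1$ and $r^\nu-1\le\nu r$ for $r\ge1$. Hence
\begin{equation}\label{eq:B}
h_B(0)\le\alpha\nu^2<\delta/4 .
\end{equation}

\emph{The protrusion.} Put
\[
S(s,d)=\tfrac12\big(j(s+d)+j(s-d)\big),\qquad D(s,d)=\tfrac12\big(j(s+d)-j(s-d)\big).
\]
For $|\phi|\le1/2$ and $|v|\le1$, Lemma \ref{lem:j} gives
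\begin{equation}\label{eq:D}
\Re\big(e^{-i\phi}(v-d)D\big)\le|D|\,(1-|d|/2),\qquad|D|\le C|d|(|s|+|d|)^{-\nu}.
\end{equation}
Let $k$ be the support function of $\{(v-d)D(s,d):|v|\le1,\ s,d\in\mc\}$. It does not change if we require $|v|=1$. By \eqref{eq:D}, $k\le C_0$ on $[-1/2,1/2]$ for an absolute constant $C_0$. The choice $(v,s,d)=(e^{i\phi},0,1/2)$ shows that $k\ge1/4$. So the continuous function $k(\phi)-4C_0\phi^2$ attains its maximum over $[-1/2,1/2]$ at an interior point $\phi_0$, and for small $\theta$
\begin{equation}\label{eq:kmax}
k(\phi_0+\theta)\le k(\phi_0)+8C_0\phi_0\theta+4C_0\theta^2 .
\end{equation}

\emph{The matrix.} Let $\mu$ have three atoms of masses $1,\frac12,\frac12$, and write the elements of $L^p(\mu)$ as $(v,s+d,s-d)$. In the coordinates $(v,s,d)$ define, for small $\tau>0$,
\[
A_\tau(v,s,d)=\big(\alpha s,\ -v-s,\ \delta e^{-i\phi_0}\tau^{-p}(\tau v-d)\big).
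\]
Solving successively for $s$, $v$ and $d$, we see that $\|A_\tau^{-1}\|\le C$ if $\tau^p\le\delta$. Moreover
\begin{equation}\label{eq:qtau}
q(v,s,d)=\alpha sj(v)-(v+s)S(s,d)+\delta e^{-i\phi_0}(v-d/\tau)D(s/\tau,d/\tau).
\end{equation}
Setting $d=0$ shows that $\num(A_\tau)\supset\num(B)$. The latter set contains $0$, $-1$ and non-real points, so $\Omega(A_\tau)$ has interior points. We claim that for all $\theta$ near $0$
\begin{equation}\label{eq:limit}
\lim_{\tau\downarrow0}h_{A_\tau}(\theta)=\delta k(\phi_0+\theta).
\end{equation}
The vectors $(v,\tau s,\tau d)$ with $|v|=1$ give the lower estimate. For the upper one, choose unit vectors at which $h_{A_\tau}(\theta)$ is attained, and pass to any sequence $\tau\downarrow0$ along which they converge, say to $(v,s,d)$. The first two terms in \eqref{eq:qtau} stay bounded. If $d\ne0$, then $D(s,d)\ne0$, and by \eqref{eq:D} the contribution of the third term to $\Re(e^{-i\theta}q)$ tends to $-\infty$. This is impossible, so $d=0$. If $s=0$, the first two terms tend to $0$ and the third contributes at most $\delta k(\phi_0+\theta)$. If $s\ne0$, the third term contributes at most $o(1)$ by \eqref{eq:D}, while the sum of the first two tends to a point of $\num(B)$. By \eqref{eq:B} and continuity, $h_B(\theta)<\delta/4\le\delta k(\phi_0+\theta)$ near $0$. This proves \eqref{eq:limit}.

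Support functions are restrictions of convex functions on the plane, so the convergence in \eqref{eq:limit} is uniform near $0$. Let $\varphi(\theta)=\delta(8C_0\phi_0\theta+5C_0\theta^2)$. By \eqref{eq:kmax}, $\delta k(\phi_0+\theta)-\varphi(\theta)$ has a strict local maximum at $0$. Hence, for small $\tau$, the function $h_{A_\tau}-\varphi$ has a local maximum close to $0$. Lemmas \ref{lem:touch} and \ref{lem:curv} yield a point $\lambda\in\partial\Omega(A_\tau)$ with
\[
|\lambda|\le C\delta\qquad\text{and}\qquad\gamma_u(\lambda)\ge c/\delta .
\]
If $\nu$ is below an absolute constant, then $\lambda\notin\sigma(A_\tau)$ and $\|(A_\tau-\lambda)^{-1}\|\le C$. Thus $\Gamma_p\ge c\nu^{-2}$, and the proof of Theorem \ref{thm:const} is complete. \qed

\section{Contractive analytic semigroups}

A bounded analytic semigroup with invertible generator satisfies $\|e^{tA}\|\le Me^{-\omega t}$ for some $M\ge1$ and $\omega>0$. Such a bound gives no gain for small $t$. On $L^p$, contractivity on a sector allows us to take $M=1$.

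\begin{cor}
Let $1\le p<\infty$ and $0<\vartheta\le\pi/2$. Suppose that $A$ generates a $C_0$-semigroup on $L^p(\mu)$ which is analytic and contractive on $\{|\arg z|<\vartheta\}$, and that $0\notin\sigma(A)$. Then
\[
\|e^{tA}\|\le\exp\big(-c_p\,\vartheta^2t/\|A^{-1}\|\big)\qquad(t\ge0),
\]
where $c_p>0$ depends on $p$ only.
\end{cor}
\begin{proof}
Contractivity gives $h_A\le0$ on $(-\vartheta,\vartheta)$. Put $\theta=\theta_p\vartheta/2$ and $\omega=-h_A(0)\ge0$. The closed set $\Omega(A)$ lies in the sector $\{|z|\sin\theta\le-\Re z\}$. So it contains a point $\lambda$ with $\Re\lambda=-\omega$, and $|\lambda|\le\omega/\sin\theta$. If $|\lambda|\ge1/(2\|A^{-1}\|)$, then $\omega\ge\sin\theta/(2\|A^{-1}\|)$. Otherwise $\|(A-\lambda)^{-1}\|\le2\|A^{-1}\|$. As $h_{A-\lambda}(\theta)+h_{A-\lambda}(-\theta)\le2\omega$, Proposition \ref{prop:main} then gives $\theta^2\le10M_p\|A^{-1}\|\omega$. In both cases $\omega\ge c_p\vartheta^2/\|A^{-1}\|$. Since $A+\omega$ is a dissipative generator, the Lumer--Phillips theorem shows that $\|e^{tA}\|\le e^{-\omega t}$.
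\end{proof}

\begin{rem}
Decay estimates with prefactor one were proved in \cite{HMO} in a different setting, namely for symmetric Markov semigroups acting on functions of mean zero. The corollary requires neither symmetry nor positivity, and the semigroup need not act on any $L^r$ with $r\ne p$, so interpolation is not available. By Example 1, the corollary fails in general uniformly convex and uniformly smooth spaces.
\end{rem}

\end{document}
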